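\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{lem}[claim]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[claim]{Definition}
\newtheorem{rem}[claim]{Remark}

\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\id}{{\mathrm{id}}}

\numberwithin{equation}{section}

\begin{document}

\title{Normalizer quotients of symmetric groups\\ and wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Entin and Tsang that any finite group $T$ has the form $N_{S_n}(H)/H$ with $H\leq S_n$. As in their work, $n$ may be any sufficiently large integer, and $A_n$ may be used in place of $S_n$. We let a wreath product $S_{2k+1}\wr T$ act on the points of a rectangular array and on certain subsets of the array. A comparison of orbit sizes shows that it is the full normalizer of its base group.
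\end{abstract}

\maketitle

\section{Introduction}

In 2012 M\"uller \cite{Mul12} asked whether the groups $N_{S_n}(H)/H$, with $n$ and $H\leq S_n$ arbitrary, exhaust all finite groups up to isomorphism. Entin and Tsang \cite{ET24} proved that they do. The purpose of this note is to prove their result using only orbits and stabilizers.

\begin{defi}
The \emph{normalizer quotients} of a group $S$ are the groups isomorphic to $N_S(H)/H$ for some $H\leq S$.
\end{defi}

\begin{thm}[{Entin--Tsang \cite[Theorem 1]{ET24}}]\label{thm: main}
Every finite group is a normalizer quotient of some finite symmetric group.
\end{thm}

Interest in the question comes from the problem of realizing a finite group as the automorphism group of a finite, possibly non-normal, extension of a given field; see \cite{FK78, Fri80, LP18}. Entin \cite{Ent24} used Theorem \ref{thm: main} to construct such extensions with few ramified places. We also recover the following stronger form of the theorem.

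\begin{cor}[{\cite[Corollary 1.2]{ET24}}]\label{cor: main}
For each finite group $T$ there is an integer $n_0(T)$ such that both $S_n$ and $A_n$ have $T$ as a normalizer quotient whenever $n\geq n_0(T)$.
\end{cor}

The only earlier proof known to us is the one in \cite{ET24}. It starts from a finite group $\Gamma$ with $\Out(\Gamma)\cong T$, which Cornulier \cite{Cor20} and Sambale \cite{Sam24} construct from a free nilpotent group of prime exponent or from its Lie algebra. Entin and Tsang show that $\Gamma$ is centerless and indecomposable, determine the normalizer of the inner holomorph of any such group, and arrive at a subgroup of $\Sym(\Gamma)$ with normalizer quotient $\Out(\Gamma)$. We need none of these results. Their place is taken by the following statement, in which $S_{2k+1}\wr T=(S_{2k+1})^k\rtimes T$ is the permutational wreath product.

\begin{thm}\label{thm: wreath}
Let $k\geq 2$ and $T\leq S_k$. The group $G=S_{2k+1}\wr T$ acts faithfully on a finite set $\Omega$ in such a way that its base group $H=(S_{2k+1})^k$ satisfies $N_{\Sym(\Omega)}(H)=G$.
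\end{thm}

In outline, the argument runs as follows. The set $\Omega$ consists of the points of an array with $k$ rows, together with the subsets that meet the rows in $1,2,\ldots,k$ points, the rows being taken in an order prescribed by an element of $T$. Each such subset occupies less than half of every row, so it can be read off from its stabilizer in $H$. It follows that a permutation normalizing $H$ moves the subsets in the same way as it moves their points. This forces it to permute the rows by an element of $T$.

The general plan of cutting $S_k$ down to $T$ by means of the $T$-orbit of an asymmetric object is not new. It is present in the Cornulier--Sambale construction, where $S_k$ appears as $\Out((C_p\rtimes C_{p-1})^k)$ and the object is an iterated commutator \cite[\S 3]{Sam24}. It is also in the spirit of Frucht's realization of finite groups by graphs \cite{Fru39}, although we do not use Frucht's theorem. The simplification comes from carrying out the plan directly on a permutation domain, where no automorphism group has to be computed.

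We define the action in \S\ref{sec: construction} and prove Theorem \ref{thm: wreath} in \S\ref{sec: normalizer}. Theorem \ref{thm: main} and Corollary \ref{cor: main} are deduced in \S\ref{sec: deduction}.

\section{The staircase construction}
\label{sec: construction}

All groups act on the left. Fix $k\geq 2$ and $T\leq S_k$, and consider the array
$$X=\{1,\ldots,k\}\times\{1,\ldots,2k+1\}\quad\text{with \emph{rows}}\quad X_i=\{i\}\times\{1,\ldots,2k+1\}.$$
Let $W=S_{2k+1}\wr S_k$ be the group of all permutations of $X$ that take rows to rows. The rule $w(X_i)=X_{\pi(w)(i)}$ defines a surjective homomorphism $\pi:W\to S_k$. The groups in Theorem \ref{thm: wreath} are
$$G=\pi^{-1}(T),\qquad H=\ker\pi=\Sym(X_1)\times\cdots\times\Sym(X_k).$$

\begin{defi}
A \emph{staircase of type} $s\in S_k$ is a subset $B\subseteq X$ such that
$$|B\cap X_{s(i)}|=i\qquad(1\leq i\leq k).$$
We write $Y_s$ for the set of staircases of type $s$, and put
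$$Y=\bigcup_{t\in T}Y_t,\qquad \Omega=X\sqcup Y.$$
\end{defi}

The sets $Y_s$ are nonempty and pairwise disjoint. For $w\in W$ and $B\subseteq X$ write $w[B]=\{w(x):x\in B\}$. Since $w$ maps $B\cap X_{s(i)}$ onto $w[B]\cap X_{\pi(w)s(i)}$, we have
\begin{equation}\label{eq: type}
B\in Y_s\quad\Longrightarrow\quad w[B]\in Y_{\pi(w)s}.
\end{equation}
Hence $G$ acts on $\Omega$, with $w\in G$ sending $x\in X$ to $w(x)$ and $B\in Y$ to $w[B]$. The action is faithful on $X$, so we may regard $G$ and $H$ as subgroups of $\Sym(\Omega)$. We denote by $H_B$ the stabilizer in $H$ of $B\in Y$, and by $H_B\cdot x$ the orbit of $x$ under this stabilizer.

\begin{lem}\label{lem: orbits}
The action of $H$ on $\Omega$ has the following two properties.
\begin{enumerate}[(i)]
\item The $H$-orbits of size $2k+1$ are exactly the rows.
\item For $x\in X$ and $B\in Y$, we have $x\in B$ if and only if $|H_B\cdot x|\leq k$.
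\end{enumerate}
\end{lem}

\begin{proof}
(i) The $H$-orbits are the rows and the sets $Y_t$ with $t\in T$. The latter have size $\prod_{i=1}^k\binom{2k+1}{i}$, which exceeds $2k+1$ because $k\geq 2$.

(ii) We have $H_B=\prod_{i=1}^k\bigl(\Sym(X_i\cap B)\times\Sym(X_i\setminus B)\bigr)$. Let $X_i$ be the row containing $x$. If $x\in B$, then $H_B\cdot x=X_i\cap B$ has at most $k$ points. If $x\notin B$, then $H_B\cdot x=X_i\setminus B$ has at least $k+1$ points.
\end{proof}

\section{Normalizer of the base group}
\label{sec: normalizer}

\begin{proof}[Proof of Theorem \ref{thm: wreath}]
As $H$ is normal in $G$, we only have to show that every $g\in N_{\Sym(\Omega)}(H)$ lies in $G$.

The permutation $g$ takes each $H$-orbit to an $H$-orbit of the same size, so it permutes the rows by Lemma \ref{lem: orbits}(i). Thus $g$ preserves $X$ and $Y$, and its restriction $w=g|_X$ belongs to $W$.

Let $x\in X$ and $B\in Y$. Since $gH_Bg^{-1}=H_{g(B)}$, the permutation $g$ maps the orbit $H_B\cdot x$ onto the orbit $H_{g(B)}\cdot w(x)$. These orbits therefore have the same size, and Lemma \ref{lem: orbits}(ii) shows that $x\in B$ if and only if $w(x)\in g(B)$. In other words,
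\begin{equation}\label{eq: induced}
g(B)=w[B]\qquad\text{for all }B\in Y.
\end{equation}

Now choose $B\in Y_{\id}$. The staircase $w[B]$ has type $\pi(w)$ by (\ref{eq: type}), and it lies in $Y$ by (\ref{eq: induced}). Hence $\pi(w)\in T$, that is, $w\in G$. The permutation of $\Omega$ induced by $w$ agrees with $g$ on $X$ by the definition of $w$, and on $Y$ by (\ref{eq: induced}). So $g\in G$.
\end{proof}

\section{Deduction of Theorem \ref{thm: main} and Corollary \ref{cor: main}}
\label{sec: deduction}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Cayley's theorem, a given finite group $T$ embeds in $S_k$ for some $k\geq 2$. Theorem \ref{thm: wreath} then gives $N_{\Sym(\Omega)}(H)/H=G/H\cong T$.
\end{proof}

For the corollary we adjoin one long orbit. This device is taken from \cite[Lemma 4.1]{ET24}; we give a short verification that handles the symmetric and alternating groups together.

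\begin{proof}[Proof of Corollary \ref{cor: main}]
We have just found $m=|\Omega|\geq 2$ and $H\leq S_m$ with $N_{S_m}(H)/H\cong T$. Let $n\geq 2m+1$, let $S$ be either $S_n$ or $A_n$, and let $P$ be the setwise stabilizer in $S$ of $Z=\{m+1,\ldots,n\}$. Restriction to $\{1,\ldots,m\}$ is a homomorphism $\varphi:P\to S_m$. It is surjective, because the sign of a permutation can be corrected by a transposition of two points of $Z$.

Put $K=\varphi^{-1}(H)$. This group contains the alternating group on $Z$, which is transitive on $Z$ since $|Z|\geq m+1\geq 3$. So $Z$ is the unique $K$-orbit with more than $m$ points, and therefore $N_S(K)\leq P$. The correspondence theorem now yields
$$N_S(K)/K=N_P(K)/K=\varphi^{-1}(N_{S_m}(H))/\varphi^{-1}(H)\cong N_{S_m}(H)/H\cong T.$$
Thus $n_0(T)=2m+1$ has the required property.
\end{proof}

We end with two comparisons with \cite{ET24}, neither of which is needed for the proofs above.

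\begin{rem}
For $T\leq S_k$ our construction has degree
$$|\Omega|=k(2k+1)+|T|\prod_{i=1}^k\binom{2k+1}{i}=2^{O(k^2)}.$$
The degree in \cite{ET24} is the order of the Cornulier--Sambale group, which is at least doubly exponential in $|T|$ (see the end of \cite[\S 3]{Sam24}). For $T=C_3$ we get degree $15456$, whereas that group has order $2^6\cdot 5^{11}$ for the smallest admissible prime.
\end{rem}

\begin{rem}
For $|T|>2$ the subgroup constructed in \cite{ET24} is transitive, although this is not part of the statement of the theorem. A transitive example is easily derived from ours. Let $S=\Sym(\Omega)$ act on the set $\Delta$ of left cosets of $H$. The action is faithful, since $|\Omega|>6$ and the intransitive group $H$ does not contain the alternating group on $\Omega$. As $S$ has trivial center and only inner automorphisms, $N_{\Sym(\Delta)}(S)=S\times C$, where $C$ is the centralizer of $S$ in $\Sym(\Delta)$. The group $C$ consists of the maps $sH\mapsto sa^{-1}H$ with $a\in N_S(H)$, so $N_{\Sym(\Delta)}(S)/S\cong C\cong N_S(H)/H\cong T$.
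\end{rem}

\end{document}
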